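\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem~\ref{thm:mazur}}
\newtheorem*{introB}{Theorem~\ref{thm:braids}}
\newtheorem*{introC}{Theorem~\ref{thm:HFL}}
\newtheorem*{introD}{Theorem~\ref{thm:rank}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\AHI}{AHI}
\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Burau traces and detection of the Mazur pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

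\begin{document}

\begin{abstract}
We give a short proof of Binns's theorem that annular Khovanov homology detects the Mazur pattern. Once a competing knot is known to be the clasp-closure of a $3$-braid, we recover the braid from the annular Jones polynomial and a single bigrading, using $2\times2$ matrices. The same method reproves his detection results for braid-closures in annular Khovanov homology and link Floer homology. We also prove his rank bound without ordering the braid group.
\end{abstract}

\maketitle

An $n$-braid $\beta$ can be closed up in several ways. Its \emph{braid-closure} $b(\beta)$ is a link in the thickened annulus, and adding the axis gives a link $\mathring b(\beta)$ in $S^3$. For $n\geq2$ the \emph{clasp-closure} $c(\beta)$ is the annular closure of the tangle $\beta\gamma$, where $\gamma$ is a \emph{clasp} on the last two strands: a cup hooked through a cap. We draw $\gamma$ as two crossings side by side, each a copy of the crossing $\sigma_{n-1}^{-1}$. The clasp of the opposite handedness is $\gamma\sigma_{n-1}$, so it gives the same class of annular links. The \emph{Mazur pattern} is the mirror of the clasp-closure of the $3$-braid $\sigma_1^{-1}$.

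Annular Khovanov homology is a triply graded invariant of annular links due to Asaeda-Przytycki-Sikora~\cite{APS}. Our main purpose is to simplify the proof of the following theorem of Binns~\cite{Binns}.

\begin{introA}
Annular Khovanov homology with integer coefficients detects the Mazur pattern.
\end{introA}

Binns uses work of Xie, Xie-Zhang and Binns-Dey to show that a knot with the right homology is the clasp-closure of a $3$-braid. We keep this step and replace the rest of his argument, which runs as follows. He derives a rank bound from the ordering of the braid group and transfers it to $\Z/2$ coefficients. He then shows that the knot is trivial in $S^3$, using the theorems that Khovanov homology detects the unknot~\cite{KM} and the trefoils~\cite{BStrefoil}. Finally he invokes Baldwin-Sivek's classification of unknotted clasp-closures~\cite{BSnonfibered} and computes invariants of each entry on their list, in one case by computer.

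We need none of these ingredients, and we never determine the knot type in $S^3$. The top annular grading of $\AKh(c(\beta))$ records the exponent sum of $\beta$. The Euler characteristic records one linear combination of the Burau traces of $\beta$ and $\beta\sigma_2$. The key observation is that the symmetry $t\mapsto t^{-1}$ turns this one equation into two, so that both traces are determined. Setting $t=-1$ then identifies $\beta$ up to a flype.

The closest precedent is Saurabh's detection of the braid-closures of $(\sigma_1\sigma_2^{-1})^N$~\cite{Saurabh}. That proof also reads the exponent sum from the top grading and a Burau trace from the Euler characteristic, the latter by Birman's formula~\cite{Birman}. It concerns braid-closures, where only one trace appears.

Our method also gives short proofs of the following results of~\cite{Binns}.

\begin{introB}
Annular Khovanov homology with integer coefficients detects $b(\sigma_1\sigma_2^n)$ for $-2\leq n\leq5$.
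\end{introB}

\begin{introC}
Link Floer homology with $\Z/2$ or rational coefficients detects L6a2 and L9n15.
\end{introC}

Here the reduction of binary quadratic forms takes the place of the classification theorems of Murasugi and Birman-Menasco, and of all Khovanov homology detection results in $S^3$.

Although the rank bound is no longer needed for detection, we give a new proof of it, which treats all braids and both closures at once.

\begin{introD}
For every $n$-braid $\beta$ with $n\geq2$ we have $\rank\AKh(b(\beta);\C)\geq2n$ and $\rank\AKh(c(\beta);\C)\geq4n$.
\end{introD}

For braid-closures, Binns-Hubbard have since obtained bounds over $\Z/2$ that grow with the fractional Dehn twist coefficient, using Floer homology~\cite{BH}. We do not treat the remaining results of~\cite{Binns}, on ordinary Khovanov homology and on the link Floer homology of clasp-closures.

\begin{remark*}
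Isomorphisms preserve all gradings. Detection is among all links, up to overall orientation reversal. For the split link $b(\sigma_1)$ the homology does not depend on the orientation of either component, so there we detect the unoriented link.
\end{remark*}

\subsection*{Outline}
Section~\ref{sec:burau} contains two lemmas on Burau matrices. In Section~\ref{sec:AKh} we prove the results on annular Khovanov homology; the proof of Theorem~\ref{thm:mazur} is complete by the end of Section~\ref{sec:clasps}. Section~\ref{sec:HFL} deals with link Floer homology.

\section{The Burau representation}\label{sec:burau}

In this section all braids have three strands. The reduced Burau representation is given by
\[
\psi(\sigma_1)=\mat{-t}{1}{0}{1},\qquad \psi(\sigma_2)=\mat{1}{0}{t}{-t}.
\]
Write $e(\beta)$ for the exponent sum of $\beta$, and set
\[
T_\beta(t)=\tr\psi(\beta),\qquad M_\beta=\psi(\beta)|_{t=-1}\in SL_2(\Z).
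\]
It is classical that the kernel of $\beta\mapsto M_\beta$ is generated by the central element $(\sigma_1\sigma_2)^6$, which has exponent sum $12$; see~\cite[Section 10]{Milnor}. Multiplying out $M_\beta M_{\sigma_2}$ shows that
\begin{equation}\label{eq:entry}
\text{the upper right entry of }M_\beta\text{ is }T_\beta(-1)-T_{\beta\sigma_2}(-1).
\end{equation}

\begin{lemma}\label{lem:conj}
Suppose that $M_\alpha$ and $M_\beta$ have the same trace and the same upper right entry, and that this entry is $\pm1$. Then $e(\alpha)\equiv e(\beta)\pmod{12}$. If $e(\alpha)=e(\beta)$, then $\beta=\sigma_2^{-m}\alpha\sigma_2^m$ for some $m\in\Z$.
\end{lemma}

\begin{proof}
If $M_\alpha$ has top row $(a,b)$, then the matrix of $\sigma_2^{-m}\alpha\sigma_2^m$ has top row $(a-mb,b)$. Since $b=\pm1$, we can choose $m$ so that this is the top row of $M_\beta$. The trace and the determinant force the bottom rows to agree too. Thus $\beta$ and $\sigma_2^{-m}\alpha\sigma_2^m$ differ by a power of $(\sigma_1\sigma_2)^6$.
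\end{proof}

The combination of traces that appears in a clasp-closure is
\[
F_\beta=(t^2-t+1)\,T_\beta-T_{\beta\sigma_2}.
\]

\begin{lemma}\label{lem:separate}
Together, $e(\beta)$ and $F_\beta$ determine both $T_\beta$ and $T_{\beta\sigma_2}$.
\end{lemma}

\begin{proof}
We use a symmetry of the trace, which is a form of the unitarity of the Burau representation~\cite{Squier}. The matrix $J=\left(\begin{smallmatrix}-t&1+t\\-1-t&1\end{smallmatrix}\right)$ has determinant $1+t+t^2\neq0$, and direct multiplication gives
\[
J\,\psi(\sigma_i)\,J^{-1}=-t\cdot\psi(\sigma_i)|_{t\mapsto t^{-1}}\qquad(i=1,2).
\]
Hence $T_\alpha(t)=(-t)^{e(\alpha)}T_\alpha(t^{-1})$ for every braid $\alpha$. Applying this to $\beta$ and to $\beta\sigma_2$ gives
\[
(-t)^{e(\beta)+1}F_\beta(t^{-1})=-t^{-1}(t^2-t+1)\,T_\beta(t)-T_{\beta\sigma_2}(t).
\]
Subtracting this from the definition of $F_\beta$, we obtain
\[
F_\beta(t)-(-t)^{e(\beta)+1}F_\beta(t^{-1})=(t^2+t^{-1})\,T_\beta(t).
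\]
This determines $T_\beta$, and the definition of $F_\beta$ then determines $T_{\beta\sigma_2}$.
\end{proof}

\section{Annular Khovanov homology}\label{sec:AKh}

After fixing conventions in Section~\ref{sec:review}, we treat clasp-closures in Section~\ref{sec:clasps}, braid-closures in Section~\ref{sec:braids} and the rank bound in Section~\ref{sec:rank}. We use complex coefficients throughout. This suffices, since $\AKh(L;\Z)$ determines $\AKh(L;\C)$.

\subsection{A review}\label{sec:review}

Fix a diagram of an oriented annular link $L$ with $n_+$ positive and $n_-$ negative crossings. A generator of the chain complex is a complete resolution with each circle labeled $1$ or $X$. These labels have degrees $+1$ and $-1$. If the resolution has $r$ one-smoothings and the labels have total degree $p$, then the homological and quantum gradings are
\[
i=r-n_-,\qquad j=p+r+n_+-2n_-.
\]
The annular grading $k$ is the total degree of the labels on the essential circles. The differential $d_0$ is the part of Khovanov's differential that preserves $k$. Note that
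\begin{equation}\label{eq:j3i}
j-3i=p-2r+(n_++n_-)
\end{equation}
does not depend on the orientation. The vertical smoothing is the $0$-smoothing of $\sigma_l$ and the $1$-smoothing of $\sigma_l^{-1}$. Mirroring $L$ dualizes $\AKh(L)$.

Put $\delta=q+q^{-1}$ and $z=qy+q^{-1}y^{-1}$. The annular Jones polynomial is
\begin{align*}
\chi(L)&=\sum(-1)^iq^jy^k\dim\AKh^{i,j,k}(L)\\
&\doteq\sum_{\text{resolutions}}(-q)^r\,\delta^{\#\text{trivial circles}}\,z^{\#\text{essential circles}},
\end{align*}
where $\doteq$ means equality up to a factor $\pm q^N$. At $q=y=1$ its absolute value is $2^{|L|}$, so it determines the number of components $|L|$.

We use the following results. The first three concern annular instanton homology $\AHI(L)$, a vector space with an annular grading. They are the inputs that we share with Binns's proof of Theorem~\ref{thm:mazur}.

\begin{theorem}\label{thm:inputs}
Let $L$ be an annular link.
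\begin{enumerate}
\item \textup{(Xie~\cite{Xie})} There is a spectral sequence from $\AKh(L)$ to $\AHI(L)$, up to mirroring, that respects the annular grading. In particular, $\dim\AKh(L,k)-\dim\AHI(L,k)$ is even and non-negative for each $k$.
\item \textup{(Xie-Zhang~\cite[Theorem 1.6]{XZ})} The top non-zero grading of $\AHI(L)$ is the minimum of $2g(S)+|S\cap L|$ over connected oriented surfaces $S$ in the solid torus that are transverse to $L$ and bounded by a meridian.
\item \textup{(Binns-Dey~\cite[Proposition 8.6]{BD})} If $L$ is a knot, the top non-zero grading of $\AHI(L)$ is $3$, and $\dim\AHI(L,3)=2$, then $L$ is the clasp-closure of a $3$-braid.
\item \textup{(Xie-Zhang~\cite[Theorem 1.3]{XZ})} If the top non-zero annular grading of $\AKh(L)$ is $n$ and $\dim\AKh(L,n)=1$, then $L$ is the braid-closure of an $n$-braid as an unoriented link.
\end{enumerate}
\end{theorem}

We have quoted part (3) in the special case, and in the form, in which it is applied in~\cite{Binns}.

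\subsection{Clasp-closures}\label{sec:clasps}

Here we prove our main result.

\begin{theorem}\label{thm:mazur}
Annular Khovanov homology with integer coefficients detects the Mazur pattern.
\end{theorem}

We need two computations, which we carry out for both kinds of closure. The complex in the first also appears in~\cite{Binns}.

\begin{lemma}\label{lem:top}
Let $\beta$ be an $n$-braid with $n\geq2$, and orient its closures arbitrarily. Both $\AKh(b(\beta))$ and $\AKh(c(\beta))$ vanish in annular gradings above $n$. In annular grading $n$, the first has rank one, in a bigrading $(i,j)$, and the second has rank two, in bigradings $(i,j)$ and $(i+1,j+2)$. In both cases $j-3i=n+e(\beta)$.
\end{lemma}

\begin{proof}
Write $\beta$ as a word with $P$ positive and $Q$ negative letters. Every resolution has at most $n$ essential circles. A generator with $k=n$ must have every crossing of $\beta$ smoothed vertically and all $n$ essential circles labeled $1$. For $b(\beta)$ there is one such generator, and~\eqref{eq:j3i} gives $j-3i=n-2Q+(P+Q)=n+e(\beta)$.

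For $c(\beta)$, the $00$-resolution of the clasp is a cup and a cap, and contributes nothing. The $01$- and $10$-resolutions are pairs of vertical strands, and contribute one generator each. The $11$-resolution has in addition a trivial circle, so contributes two generators. The differential sends each of the first two generators, up to sign, to the generator whose trivial circle is labeled $X$. The homology therefore has one class with $(p,r)=(n,Q+1)$ and one with $(p,r)=(n+1,Q+2)$. For the first, $j-3i=n-2(Q+1)+(P+Q+2)=n+e(\beta)$.
\end{proof}

\begin{lemma}\label{lem:jones}
Let $\beta$ be a $3$-braid and set $t=q^2$. Then
\[
\chi(b(\beta))\doteq(z^3-2z)+T_\beta\,z,\qquad
\chi(c(\beta))\doteq(t^2-t)(z^3-2z)+F_\beta\,z.
\]
In particular, $\chi(b(\beta))$ determines $T_\beta$ and $\chi(c(\beta))$ determines $F_\beta$.
\end{lemma}

\begin{proof}
We evaluate the state sum in the three-strand Temperley-Lieb algebra with loop value $\delta$ and cup-cap generators $U_1,U_2$. The matrices $\rho(U_l)=q^{-1}(I-\psi(\sigma_l))$ have rank one and trace $\delta$, and their product has trace $1$. They therefore define a representation $\rho$ of this algebra. Let $\varepsilon$ be the character with $\varepsilon(U_l)=0$. The annular closure of any element $w$ evaluates to
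\[
\varepsilon(w)(z^3-2z)+\tr\rho(w)\,z,
\]
because on the basis $1,U_1,U_2,U_1U_2,U_2U_1$ both give $z^3,\delta z,\delta z,z,z$.

The state sum replaces $\sigma_l$ by $s_l=1-qU_l$ and $\sigma_l^{-1}$ by $U_l-q=-qs_l^{-1}$. It replaces the clasp by
\[
U_2-2q+q^2\delta=q^{-1}\big((t^2-t+1)-s_2\big).
\]
Since $\varepsilon(s_l)=1$ and $\rho(s_l)=\psi(\sigma_l)$, both formulas follow. For the last claim, take the ratio of the coefficients of $z$ and $z^3-2z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mazur}]
After mirroring, we may suppose that $\AKh(L)\cong\AKh(c(\alpha))$ with $\alpha=\sigma_1^{-1}$. Since $\chi$ determines the number of components, $L$ is a knot.

We first show that $L$ is a clasp-closure, following Binns. The group $\AKh(L)$ is supported in odd annular gradings, and by Lemma~\ref{lem:top} it has rank two in its top grading $k=3$. By Theorem~\ref{thm:inputs}(1), $\AHI(L,3)$ has dimension $0$ or $2$. If it vanished, then by part (2) a meridional disk would meet $L$ exactly once. Then $L$ would have a diagram whose resolutions each contain only one essential circle, contradicting $\AKh(L,3)\neq0$. So the dimension is $2$, and by part (3) we have $L=c(\beta)$ for some $3$-braid $\beta$.

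Lemma~\ref{lem:top} gives $e(\beta)=e(\alpha)$, and Lemma~\ref{lem:jones} gives $F_\beta=F_\alpha$. By Lemma~\ref{lem:separate} and~\eqref{eq:entry}, the matrix $M_\beta$ has the same trace and upper right entry as
\[
M_\alpha=\mat{1}{-1}{0}{1}.
\]
Thus $\beta=\sigma_2^{-m}\alpha\sigma_2^m$ by Lemma~\ref{lem:conj}. The clasp is unchanged by a half turn about its vertical axis, so a flype gives $\sigma_2\gamma=\gamma\sigma_2$. Hence $\beta\gamma=\sigma_2^{-m}(\alpha\gamma)\sigma_2^m$, and the annular closure of this tangle is $c(\alpha)$.
\end{proof}

\begin{remark}
The proof applies to any $3$-braid $\alpha$ such that $c(\alpha)$ is a knot and $M_\alpha$ has upper right entry $\pm1$. The full twist $(\sigma_1\sigma_2)^3$ has matrix $-I$, so annular Khovanov homology also detects every pattern obtained from the Mazur pattern by full meridional twists.
\end{remark}

\subsection{Braid-closures}\label{sec:braids}

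We next prove the following result.

\begin{theorem}\label{thm:braids}
Annular Khovanov homology with integer coefficients detects $b(\sigma_1\sigma_2^n)$ for $-2\leq n\leq5$.
\end{theorem}

The lemma we need comes from Gauss's reduction of binary quadratic forms.

\begin{lemma}\label{lem:gauss}
Let $\alpha=\sigma_1\sigma_2^n$ with $-2\leq n\leq5$. Any $3$-braid $\beta$ with $e(\beta)=e(\alpha)$ and $T_\beta=T_\alpha$ is conjugate to $\alpha$.
\end{lemma}

\begin{proof}
The braids $\alpha$ and $\sigma_1^{-1}\sigma_2^{-n}$ both have matrices of trace $2-n$, with upper right entries $1$ and $-1$ respectively. Conjugate $\beta$ so that $M_\beta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has $|b|$ minimal. Conjugation by $\sigma_1\sigma_2\sigma_1$ replaces $b$ by $-c$, so $|c|\geq|b|$.

Suppose first that $b\neq0$. Conjugating by a power of $\sigma_2$, we may assume that $|a-d|\leq|b|$. Then the discriminant
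\[
(a-d)^2+4bc=(2-n)^2-4\in\{12,5,0,-3,-4\}
\]
is either at least $4b^2$ or at most $-3b^2$. So $|b|=1$ and $n\notin\{0,4\}$. If $b=1$, Lemma~\ref{lem:conj} finishes the proof. If $b=-1$, that lemma applied to $\sigma_1^{-1}\sigma_2^{-n}$ gives $n+1\equiv-n-1\pmod{12}$, so $n\in\{-1,5\}$. The discriminant is then $5$, which forces $c=-1$. Conjugating by $\sigma_1\sigma_2\sigma_1$ returns us to the case $b=1$.

Now suppose that $b=0$. Then the trace is $\pm2$, so $n\in\{0,4\}$, and $\pm M_\beta$ is a power of $M_{\sigma_2}$. Since $\psi((\sigma_1\sigma_2)^3)=t^3I$, there are integers $l,m$ with
\[
\beta=(\sigma_1\sigma_2)^{3l}\sigma_2^m,\qquad T_\beta=t^{3l}+(-1)^mt^{3l+m}.
\]
The same reasoning conjugates $\alpha$ into this form. But $T_\alpha$ is $1-t$ if $n=0$ and $t^3-t^2$ if $n=4$. In each case exactly one exponent is divisible by $3$, so the trace determines $l$ and $m$.
\end{proof}

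\begin{proof}[Proof of Theorem~\ref{thm:braids}]
Suppose that $\AKh(L)\cong\AKh(b(\sigma_1\sigma_2^n))$. By Lemma~\ref{lem:top} and Theorem~\ref{thm:inputs}(4), the unoriented link $L$ is $b(\beta)$ for a $3$-braid $\beta$. Lemmas~\ref{lem:top} and~\ref{lem:jones} show that $\beta$ has the exponent sum and Burau trace of $\sigma_1\sigma_2^n$, so Lemma~\ref{lem:gauss} applies. For odd $n$ the link is a knot. For even $n$, reversing one component shifts the homological grading by $\pm n$, twice the linking number. Thus the relative orientation is also determined when $n\neq0$.
\end{proof}

\subsection{The rank bound}\label{sec:rank}

Nothing else in the paper depends on this subsection, in which we prove:

\begin{theorem}\label{thm:rank}
For every $n$-braid $\beta$ with $n\geq2$ we have $\rank\AKh(b(\beta);\C)\geq2n$ and $\rank\AKh(c(\beta);\C)\geq4n$.
\end{theorem}

Grigsby-Licata-Wehrli~\cite{GLW} showed that the annular complex $(C_0,d_0)$ is a complex of $\mathfrak{sl}_2$-representations. The weight is $k$, and the action preserves $i$ and $j-k$. The lowering operator $\mathbf f$ is the alternating sum, over the essential circles in their radial order, of the map $1\mapsto X$, $X\mapsto0$. The raising operator $\mathbf e$ is the corresponding sum for $X\mapsto1$, $1\mapsto0$. Write $V_l$ for the irreducible representation of dimension $l+1$.

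Our strategy is to show that the relation $X^2=u$ of Lee's deformation~\cite{Lee} cannot hold on a copy of $V_n$ without the help of a copy of $V_{n-2}$. The alternating sum of basepoint maps used below, and the modules it defines, are modeled on the dotted Temperley-Lieb category as studied by Hogancamp-Rose-Wedrich~\cite{HRW}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $L$ be either closure, and let $m_l$ be the multiplicity of $V_l$ in $\AKh(L)$. Only $l\leq n$ with $l\equiv n\pmod2$ occur. By Lemma~\ref{lem:top}, $m_n$ is $1$ for $b(\beta)$ and $2$ for $c(\beta)$. As $\dim V_n+\dim V_{n-2}=2n$, it suffices to prove that $m_{n-2}\geq m_n$.

\emph{A module structure.} Let $(C_0[u],d)$ be the Khovanov complex for the Frobenius algebra $\C[u,X]/(X^2-u)$, with $u$ in quantum degree $-4$. The differential $d$ is $d_0$ plus terms that lower $k$ or are divisible by $u$. Choose a radial arc meeting the diagram in $n$ points, and let $x_1,\dots,x_n$ be multiplication by $X$ at these points, in order. These are commuting chain maps with square $u$. Put $s=x_1-x_2+x_3-\cdots$. Then $C_0[u]$ is a complex of graded modules over $R=\C[u,s]$.

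Orient the circles of a resolution as the boundary of the black regions of a checkerboard coloring. They then cross the arc with alternating signs. So trivial circles contribute nothing to $s$, and $s=\mathbf f+u\mathbf e$. It follows that each subrepresentation $V_l\subset C_0$ gives an $R$-submodule $W_l=V_l[u]$, generated by a highest weight vector. The eigenvalues of $\mathbf f+u\mathbf e$ on it are $\lambda\sqrt u$, where $\lambda$ runs over the weights of $V_l$. Thus
\[
W_l\cong R/(P_l),\qquad P_0=s,\quad P_1=s^2-u,\quad P_l=(s^2-l^2u)P_{l-2}.
\]

\emph{Passing to homology.} Split $C_0=H\oplus A\oplus d_0A$ as graded representations, with $H\cong\AKh(L)$ and $d_0$ injective on $A$. The component of $d$ from $A[u]$ to $(d_0A)[u]$ is homogeneous, and modulo $u$ it is $d_0$ plus terms lowering $k$. It is therefore invertible. Gaussian elimination~\cite{BN} gives a graded $R$-linear homotopy equivalence from $C_0[u]$ to a complex $(H[u],D)$, which contains $m_l$ summands $W_l$. Transferring $x_1$ across it, we obtain $R$-linear maps $\xi$ and $h$ with
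\begin{equation}\label{eq:relations}
\xi^2-u=Dh+hD,\qquad D\xi=\xi D,\qquad D^2=0.
\end{equation}
The maps $D,\xi,h$ have $(i,j)$-degrees $(1,0)$, $(0,-2)$, $(-1,-4)$.

\emph{The top block.} Write these maps as matrices over $R$ with respect to homogeneous generators of the summands, and let $\mathfrak a=(s,u^2)\subset R$. Since $n\geq2$, we have $P_n\in\mathfrak a$. By the bigradings in Lemma~\ref{lem:top}, any non-zero entry between copies of $W_n$ has quantum degree $-2$, so is a multiple of $s$. An entry from $W_l$ to $W_n$ is a multiple of $P_n/P_l$. This lies in $\mathfrak a$ if $l\leq n-4$, and is a multiple of $u-s^2/n^2$ if $l=n-2$.

For $\phi\in\{D,\xi,h\}$, let $\phi^-\colon\C^{m_n}\to\C^{m_{n-2}}$ be the block from the copies of $W_n$ to those of $W_{n-2}$, evaluated at $s=u=0$. Let $\phi^+$ be the block in the other direction, divided by $u-s^2/n^2$ and then evaluated at $s=u=0$. By the previous paragraph, the block of a product $\phi\theta$ from the copies of $W_n$ to themselves is $u\,\phi^+\theta^-$ modulo $\mathfrak a$. So~\eqref{eq:relations} gives
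\[
I_{m_n}=\xi^+\xi^--D^+h^--h^+D^-,\qquad D^+\xi^-=\xi^+D^-,\qquad D^+D^-=0.
\]

The first equation shows that $m_{n-2}\geq1$. Suppose that $m_{n-2}=1$. Then each product above is a column times a row, and vanishes only if one of its factors does. If $D^+\neq0$, the last two equations give $D^-=0$ and $\xi^-=0$. If $D^-\neq0$, they give $D^+=0$ and $\xi^+=0$. In these cases, and also if $D^+$ and $D^-$ both vanish, only one term remains on the right of the first equation. Thus $I_{m_n}$ has rank at most one, and $m_n=1$. Since $m_n\leq2$, we have $m_{n-2}\geq m_n$ in every case.
\end{proof}

\section{Link Floer homology}\label{sec:HFL}

In this section we apply Lemma~\ref{lem:gauss} to link Floer homology.

\subsection{A review}
The link Floer homology $\widehat{\HFL}(L)$ determines the number of components of $L$, its multivariable Alexander polynomial and its Conway polynomial~\cite{OS}. For a two-component link $L=K\cup A$ it therefore determines the linking number~\cite{Hoste}. If $L$ is non-split, then $\widehat{\HFL}(L)$ has rank two in the top Alexander grading of $A$ exactly when $A$ is fibered and $K$ is braided with respect to $A$; this is due to Martin~\cite[Proposition 1]{Martin}.

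We also use two classical formulas, valid up to units, in which $x$ is the variable of $A$. Torres' formula~\cite{Torres} gives $\Delta_L(1,x)=(1+x+x^2)\Delta_A(x)$ when the linking number is $3$. Morton's formula~\cite{Morton} gives, for a $3$-braid $\beta$ whose closure is a knot,
\begin{equation}\label{eq:morton}
\Delta_{\mathring b(\beta)}(t,x)=\det(I-x\psi(\beta))=1-T_\beta(t)\,x+(-t)^{e(\beta)}x^2.
\end{equation}

\subsection{Braid-closures}
Up to mirroring and orientation, L6a2 is $\mathring b(\sigma_1\sigma_2^{-1})$ and L9n15 is $\mathring b(\sigma_1\sigma_2^3)$.

\begin{theorem}\label{thm:HFL}
Link Floer homology with $\Z/2$ or rational coefficients detects L6a2 and L9n15.
\end{theorem}

\begin{proof}
After mirroring if necessary, suppose that $L$ has the link Floer homology of $\mathring b(\alpha)$, with some orientation, where $\alpha$ is $\sigma_1\sigma_2^{-1}$ or $\sigma_1\sigma_2^3$. Write $L=K\cup A$, with $A$ corresponding to the axis. The two links have the same Alexander polynomial and the same linking number $\pm3$, so $L$ is non-split. By Martin's result, $A$ is fibered and $K$ is braided with respect to it. Reversing both $A$ and the axis if necessary, we may take the linking number to be $3$.

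Torres' formula gives $\Delta_A=1$, so the fibered knot $A$ is the unknot. Hence $L=\mathring b(\beta)$ for a $3$-braid $\beta$. By~\eqref{eq:morton} we have $T_\beta=T_\alpha$ and $e(\beta)=e(\alpha)$, so $\beta$ is conjugate to $\alpha$ by Lemma~\ref{lem:gauss}.
\end{proof}

\begin{thebibliography}{HRW22}

\bibitem[APS04]{APS} M.~M. Asaeda, J.~H. Przytycki and A.~S. Sikora. Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces. \emph{Algebr. Geom. Topol.}, 4:1177--1210, 2004.

\bibitem[BD24]{BD} F.~Binns and S.~Dey. Floer homology, clasp-braids and detection results. arXiv:2405.11224, 2024.

\bibitem[BH26]{BH} F.~Binns and D.~Hubbard. Fractional Dehn twist coefficients and rank bounds for categorified link invariants. arXiv:2608.06201, 2026.

\bibitem[Bin26]{Binns} F.~Binns. Closures of $3$-braids and detection. \emph{Pacific J. Math.}, 340(1):1--36, 2026. arXiv:2407.11145.

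\bibitem[Bir85]{Birman} J.~S. Birman. On the Jones polynomial of closed $3$-braids. \emph{Invent. Math.}, 81:287--294, 1985.

\bibitem[BN07]{BN} D.~Bar-Natan. Fast Khovanov homology computations. \emph{J. Knot Theory Ramifications}, 16:243--255, 2007.

\bibitem[BS22]{BStrefoil} J.~A. Baldwin and S.~Sivek. Khovanov homology detects the trefoils. \emph{Duke Math. J.}, 171:885--956, 2022.

\bibitem[BS25]{BSnonfibered} J.~A. Baldwin and S.~Sivek. Floer homology and non-fibered knot detection. \emph{Forum Math. Pi}, 13:e1, 2025.

\bibitem[GLW18]{GLW} J.~E. Grigsby, A.~M. Licata and S.~M. Wehrli. Annular Khovanov homology and knotted Schur-Weyl representations. \emph{Compos. Math.}, 154:459--502, 2018.

\bibitem[Hos85]{Hoste} J.~Hoste. The first coefficient of the Conway polynomial. \emph{Proc. Amer. Math. Soc.}, 95:299--302, 1985.

\bibitem[HRW22]{HRW} M.~Hogancamp, D.~E.~V. Rose and P.~Wedrich. A Kirby color for Khovanov homology. arXiv:2210.05640, 2022.

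\bibitem[KM11]{KM} P.~B. Kronheimer and T.~S. Mrowka. Khovanov homology is an unknot-detector. \emph{Publ. Math. IH\'ES}, 113:97--208, 2011.

\bibitem[Lee05]{Lee} E.~S. Lee. An endomorphism of the Khovanov invariant. \emph{Adv. Math.}, 197:554--586, 2005.

\bibitem[Mar22]{Martin} G.~Martin. Khovanov homology detects $T(2,6)$. \emph{Math. Res. Lett.}, 29:835--850, 2022.

\bibitem[Mil71]{Milnor} J.~Milnor. \emph{Introduction to algebraic $K$-theory}. Ann. of Math. Studies 72, Princeton University Press, 1971.

\bibitem[Mor99]{Morton} H.~R. Morton. The multivariable Alexander polynomial for a closed braid. \emph{Contemp. Math.}, 233:167--172, 1999.

\bibitem[OS08]{OS} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks, link invariants and the multi-variable Alexander polynomial. \emph{Algebr. Geom. Topol.}, 8:615--692, 2008.

\bibitem[Sau26]{Saurabh} S.~Saurabh. Annular Khovanov homology detects three-strand weaving links. arXiv:2607.16661, 2026.

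\bibitem[Squ84]{Squier} C.~C. Squier. The Burau representation is unitary. \emph{Proc. Amer. Math. Soc.}, 90:199--202, 1984.

\bibitem[Tor53]{Torres} G.~Torres. On the Alexander polynomial. \emph{Ann. of Math.}, 57:57--89, 1953.

\bibitem[Xie21]{Xie} Y.~Xie. Instantons and annular Khovanov homology. \emph{Adv. Math.}, 388:107864, 2021.

\bibitem[XZ19]{XZ} Y.~Xie and B.~Zhang. Instanton Floer homology for sutured manifolds with tangles. arXiv:1907.00547, 2019.

\end{thebibliography}

\end{document}
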